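\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\frakF}{\mathfrak{F}}

\newtheorem{AThm}{Theorem}
\renewcommand{\theAThm}{\Alph{AThm}}
\newtheorem*{Rough}{Theorem}
\newtheorem{Lem}{Lemma}

\title[Geodesics near a singularity: a short proof]{Geodesics near a Conical or Cuspidal Singularity: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Grieser and Lye described the geodesics that pass at a small distance $\delta$ from a conical or cuspidal singularity with warping function $f$. In particular, they showed that the angular length of such a geodesic is asymptotic to $C_f/f'(\delta)$. We give a short proof of their three main theorems in full generality. The radial motion is controlled by the convexity of the squared distance to the singularity. The angular length is given by one exact integral, in which the deviation from a warped product only changes an exponent. The proof also sharpens the radial estimate, and shows that convergence to a geodesic of the cross section needs no non-oscillation condition.
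\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geodesic that narrowly misses the tip of a cone turns around it through a bounded angle. Near the tip of a cusp the angle becomes arbitrarily large. Grieser and Lye \cite{GL} made this precise for a large class of isolated singularities, and the purpose of this paper is to simplify the proof of their result.

The method can be seen on a straight line in the plane, passing the origin at distance $\delta$ with unit speed. Let $r$ be the distance to the origin, put $\sigma=r/\delta$, and let $w$ be the speed perpendicular to the radius. Then
\begin{equation}\label{eq:plane}
 \frac12\,\frac{d^2}{dt^2}\,r^2=1,\qquad w=\sigma^{-1}.
\end{equation}
The first identity gives $r^2=\delta^2+t^2$. The second shows that the line subtends the angle $2\int_1^\infty d\sigma/(\sigma\sqrt{\sigma^2-1})=\pi$. Near a general singularity, the first identity becomes an inequality. The second, with $\sigma$ now the ratio of the sizes of the cross sections, holds with a slightly different exponent. These two facts lead quickly to the following result, whose precise form is Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

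\begin{Rough}[Grieser--Lye, informal version]
Near a conical or cuspidal singularity, a geodesic is either radial or turns back at a positive distance $\delta$. In the second case its distance to the singularity is $|t|+O(\delta)$, and as $\delta\to0$ its projection to the cross section approaches a geodesic and has length asymptotic to $C_f/f'(\delta)$.
\end{Rough}

\subsection{Setting}
We use the setting of \cite{GL}. Let $Y$ be a closed manifold and $R>0$. A \textbf{generalized warped product metric} on $(0,R)\times Y$ is a smooth metric
\begin{equation}\label{eq:metric}
 g=dr^2+f(r)^2h_r .
\end{equation}
Here $f$ is positive and $C^1$, and $h_r$, $0\le r<R$, are smooth metrics on $Y$ whose coefficients are $C^1$ on $[0,R)\times Y$.\footnote{Continuity of $\partial_yh$ up to $r=0$ is used only for Theorem \ref{thm:C}(b). It enters \cite{GL} at the same place, in passing to the limit in the geodesic equations.} If $h_r$ is independent of $r$, then $g$ is a \textbf{warped product}.

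We say that $g$ has a \textbf{conical or cuspidal singularity} if
\begin{gather}
 f\in C^1([0,R)),\qquad f(0)=0,\qquad f\text{ is convex},\label{eq:f}\\
 -2c\,h_r\le\partial_rh_r\le 2c\,h_r\quad\text{for a constant $c\ge0$ with $cR<1$.}\label{eq:c}
\end{gather}
It is conical if $f'(0)>0$ and cuspidal if $f'(0)=0$. The inequality $cR<1$ is the smallness condition on $R$ in \cite{GL}. The singular spaces considered there are by definition of this form near the singular point.

Let $F=f^{-1}$. The \textbf{non-oscillation condition} asks that
\begin{equation}\label{eq:osc}
 \frakF(\sigma)=\lim_{\eps\to0}\frac{F'(\sigma\eps)}{F'(\eps)}
 \quad\text{exists for each }\sigma\ge1 .
\end{equation}
The locally uniform convergence also assumed in \cite{GL} will not be used. In the conical case \eqref{eq:osc} always holds, with $\frakF=1$.

\subsection{Results}
All geodesics $\gamma=(r,y):I\to(0,R)\times Y$ are maximal and have unit speed. A dot means $d/dt$, and $|\dot y|$ is measured with $h_{r(t)}$.

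\begin{AThm}[Radial and winding geodesics]\label{thm:A}
A geodesic of a metric \eqref{eq:metric} is either \textbf{radial}, meaning that $y$ is constant and $\dot r\equiv\pm1$, or \textbf{winding}, meaning that $\dot y$ never vanishes. For a warped product, $y$ is a reparametrised geodesic of $Y$. Under \eqref{eq:f} and \eqref{eq:c}, each winding geodesic has these properties:
\begin{enumerate}[label=(\alph*)]
\item $r$ is strictly convex;
\item $I=(T_-,T_+)$ is bounded;
\item $r(t)\to R$ as $t\to T_\pm$.
\end{enumerate}
\end{AThm}

For the next two theorems assume \eqref{eq:f} and \eqref{eq:c}. We normalise time on a winding geodesic so that $r$ takes its minimum $\delta$ at $t=0$. Let $\gamma_\delta=(r_\delta,y_\delta)$ be any family of such geodesics, with domains $I_\delta$.

\begin{AThm}[Radial component]\label{thm:B}
Put $C=ce^{cR}$.
\begin{enumerate}[label=(\alph*)]
\item For $t\in I_\delta$,
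\begin{equation}\label{eq:rbound}
 \delta^2+\Bigl(1-C\frac{f(\delta)}{f'(\delta)}\Bigr)t^2\le r_\delta(t)^2\le(\delta+|t|)^2 .
\end{equation}
In particular $(1-C\delta)|t|\le r_\delta(t)\le|t|+\delta$. As $\delta\to0$, the endpoints of $I_\delta$ tend to $\pm R$, and $r_\delta(t)\to|t|$ for $|t|<R$.
\item For a warped product, $\delta<\bar\delta$ implies $r_\delta<r_{\bar\delta}$ on $I_\delta\cap I_{\bar\delta}$.
\end{enumerate}
\end{AThm}

Let $\tau=\int_0^t|\dot y_\delta|\,dt$, and let $\tilde y_\delta:\tilde I_\delta\to Y$ be the curve $y_\delta$ parametrised by $\tau$. The length of $\tilde I_\delta$ is the \textbf{angular length} $\ell(y_\delta)$.

\begin{AThm}[Angular component]\label{thm:C}
\mbox{}
\begin{enumerate}[label=(\alph*)]
\item If \eqref{eq:osc} holds, then
\[
 \lim_{\delta\to0}f'(\delta)\,\ell(y_\delta)=C_f:=\int_{-\pi/2}^{\pi/2}\frakF\Bigl(\frac1{\cos\vartheta}\Bigr)\,d\vartheta .
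\]
One has $2\le C_f\le\pi$. For a cone $C_f=\pi$, and for $f=r^\alpha$ the constant tends to $2$ as $\alpha\to\infty$. If $\tilde f$ also satisfies \eqref{eq:f} and \eqref{eq:osc}, and $f=O(\tilde f)$ at $0$, then $C_f\le C_{\tilde f}$.
\item Suppose that $(y_\delta(0),f(\delta)\dot y_\delta(0))\to(y_0,v_0)$, and let $\tilde y$ be the geodesic of $h_0$ with these initial data. Put
\[
 \tilde I=\Bigl(-\frac{\pi}{2f'(0)},\frac{\pi}{2f'(0)}\Bigr),
\]
read as $\R$ in the cuspidal case. Then the endpoints of $\tilde I_\delta$ tend to those of $\tilde I$, and $\tilde y_\delta\to\tilde y$ in $C^1$ on compact subsets of $\tilde I$.
\end{enumerate}
\end{AThm}

These statements contain Theorems A, B and C of \cite{GL}, together with the radial error estimate proved there. The lower bound in \eqref{eq:rbound} is stronger than that estimate, and is an equality for lines in the plane. Also, Theorem \ref{thm:C}(b) no longer assumes \eqref{eq:osc}.

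\subsection{Methods, outline of proofs}
The proof in \cite{GL} is already elementary. It lifts the flow to the cotangent bundle, and establishes both the radial estimate and the length asymptotics first for warped products and then again with error terms. We need neither the lift nor the two stages. Three changes account for the shorter proof.

First, we differentiate $r^2$ twice. The resulting inequality \eqref{eq:convex} gives both the finite length in Theorem \ref{thm:A} and all of Theorem \ref{thm:B}(a). It replaces the analysis of the auxiliary function $f^{-1}(f(r)\dot r)$ in \cite{GL}.

Second, we parametrise each half of the geodesic by $\sigma=f(r)/f(\delta)$ and put the error in Clairaut's relation into an exponent $q$. The angular length of a half is then exactly
\[
 \int\frac{F'(\sigma f(\delta))}{\sigma\sqrt{\sigma^{2q}-1}}\,d\sigma,
 \qquad |q-1|\le c\min(R,\sigma\delta).
\]
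The bound $cR$ supplies a majorant and the bound $c\sigma\delta$ supplies the pointwise limit. In \cite{GL} the parameter is the angle between the geodesic and the cross section. The argument of $F'$ then depends on the unknown geodesic, so it has to be located by two successive estimates before a uniform version of \eqref{eq:osc} can be applied. Here that step disappears.

Third, the total geodesic curvature of $y$ is bounded by a constant times the variation of $r$. Theorem \ref{thm:C}(b) then follows from Gronwall's inequality, without rescaled momenta or extraction of subsequences.

Section \ref{sec:equations} derives the geodesic equations and Section \ref{sec:proofs} contains all proofs of the main theorems. Section \ref{sec:discussion} adds a remark on \eqref{eq:osc}. No result of \cite{GL} is assumed.

\subsection{Related work and further remarks}
The closest work is \cite{GL}, from which we retain three ingredients: the estimate \eqref{eq:L} for the angular momentum, the use of dominated convergence, and the quantity $f(r)\dot r$, which serves below as an integration variable for Theorem \ref{thm:B}(b). As explained there, the conical case goes back to Stone \cite{St} and to Melrose and Wunsch \cite{MW}. Geodesics that hit a cusp are studied by Grandjean and Grieser \cite{GG}.

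Integrating Clairaut's relation is the classical way to compute times and angles on a surface of revolution, see \cite[Chapter 7]{SST}. Grieser and Lye \cite{GL2} combine it with estimates on the angular momentum for a different problem, that of geodesics crossing a thin neck with a power law profile. Approximate Clairaut relations are also used for cusps of Weil--Petersson type \cite{BMMW}. Convexity of the squared distance is a standard tool in nonpositive curvature \cite{BO}. Lemma \ref{lem:index} is an easy case of Karamata's theory of regular variation \cite[Chapter 1]{BGT}, and we include its proof.

\section{Geodesic equations}\label{sec:equations}

In this section $g$ is any metric \eqref{eq:metric}. Let $B=\frac12h_r^{-1}\partial_rh_r$, an $h_r$-symmetric endomorphism of $TY$, and put $A=f'/f+B$. The Christoffel symbols of $g$ that can be nonzero are
\[
 \Gamma^r_{ij}=-f^2h_{ik}A^k_j,\qquad \Gamma^k_{rj}=\Gamma^k_{jr}=A^k_j,
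\]
and the symbols $\Gamma^k_{ij}(r,y)$ of the Levi-Civita connection $\nabla^r$ of $h_r$. For a vector field $V$ along $y$ write $(D_tV)^k=\dot V^k+\Gamma^k_{ij}(r,y)\dot y^iV^j$. The geodesic equations are then
\begin{equation}\label{eq:geod}
 \ddot r=f^2h_r(A\dot y,\dot y),\qquad D_t\dot y=-2\dot r A\dot y .
\end{equation}
Radial lines solve \eqref{eq:geod}. By uniqueness, a geodesic with $\dot y=0$ at one time is radial, so all other geodesics are winding. Along a winding geodesic put
\[
 w=f(r)|\dot y|=\sqrt{1-\dot r^2},\qquad L=f(r)w,\qquad v=\frac{\dot y}{|\dot y|},\qquad b=h_r(Bv,v).
\]
Thus $0<w\le1$, and $L$ is the angular momentum.

\begin{Lem}\label{lem:eq}
Along a winding geodesic,
\begin{equation}\label{eq:three}
 \ddot r=\Bigl(\frac{f'}f+b\Bigr)w^2,\qquad
 \dot L=-b\,\dot r\,L,\qquad
 D_tv=\dot r\,(b-2B)v .
\end{equation}
\end{Lem}

\begin{proof}
The first identity is the first equation of \eqref{eq:geod}. Together with $w\dot w=-\dot r\ddot r$ it gives $\dot w/w=-(f'/f+b)\dot r$, which is the second. Since $f^2\dot y=Lv$, the other equation of \eqref{eq:geod} reads $D_t(Lv)=-2\dot rLBv$. Inserting $\dot L$ gives the third.
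\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Condition \eqref{eq:c} gives $|b|\le\|B\|\le c$. Condition \eqref{eq:f} implies that on $(0,R)$ the functions $f'$ and $f(r)/r$ are positive and nondecreasing, and that $f/f'\le r$. In particular $F'$ is positive and nonincreasing.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The dichotomy was shown in Section \ref{sec:equations}. For a warped product $B=0$, so $D_tv=0$ and $y$ is a reparametrised geodesic.

Now assume \eqref{eq:f} and \eqref{eq:c}. Since $f'/f+b\ge 1/R-c>0$, we have $\ddot r>0$, which is (a). Using $r\ge f/f'$ and \eqref{eq:three} we get
\begin{equation}\label{eq:convex}
 \frac12\,\frac{d^2}{dt^2}\,r^2\ \ge\ \dot r^2+\frac f{f'}\,\ddot r
 \ =\ 1+\frac{bwL}{f'(r)}\ \ge\ 1-\frac{cL}{f'(r)} .
\end{equation}
As $L/f'\le f/f'<R$, the bounded function $r^2$ has second derivative at least $2(1-cR)>0$. This forces (b). Next, $|\dot L/L|\le c$, so $L$ has a positive lower bound on the bounded interval $I$. Because $f(r)\ge L$, so does $r$. A maximal geodesic leaves every compact set as $t$ approaches a finite endpoint, and (c) follows.
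\end{proof}

From now on we assume \eqref{eq:f} and \eqref{eq:c}, and often omit the index $\delta$. On each half $\pm t>0$ of the geodesic, $r$ is a regular parameter with range $(\delta,R)$. We have $L(0)=f(\delta)$ and $d\log L/dr=-b$, so
\begin{equation}\label{eq:L}
 \Bigl|\log\frac{L}{f(\delta)}\Bigr|\le c(r-\delta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(a) By \eqref{eq:L}, the right side of \eqref{eq:convex} is at least $1-Cf(\delta)/f'(\delta)$. Integrating twice from $t=0$ gives the lower bound in \eqref{eq:rbound}. The upper bound holds because $|\dot r|\le1$. Since $f(\delta)/f'(\delta)\le\delta$, and $\sqrt x\ge x$ on $[0,1]$, we obtain $(1-C\delta)|t|\le r\le|t|+\delta$. At the endpoints this says $(1-C\delta)|T_\pm|\le R\le|T_\pm|+\delta$. Both limits follow.

(b) Here $L\equiv f(\delta)$ and $|\dot r|=u/f(r)$, where $u=\sqrt{f(r)^2-L^2}$. Hence $du/d|t|=f'(r)$, and
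\[
 |t|=\int_0^{\sqrt{f(r(t))^2-L^2}}F'\bigl(\sqrt{u^2+L^2}\,\bigr)\,du .
\]
The right side increases with $r(t)$. It strictly decreases with $L$, since the interval shrinks and the integrand does not grow. So for fixed $t$, a larger $L$ requires a larger $r(t)$.
\end{proof}

For the angular component put $\sigma=f(r)/f(\delta)$. For $1<S\le\infty$, let $\ell_\pm(S)$ be the angular length of the part of the geodesic on which $\pm t>0$ and $\sigma\le S$. The endpoints of $\tilde I_\delta$ are $\pm\ell_\pm(\infty)$.

\begin{Lem}[Length formula]\label{lem:length}
On each half of the geodesic we have $r\le\sigma\delta$, and $w=\sigma^{-q}$ for a function $q$ with $|q-1|\le cr$. Moreover,
\begin{equation}\label{eq:length}
 \ell_\pm(S)=\int_1^S\frac1{f'(r)}\,\frac{d\sigma}{\sigma\sqrt{\sigma^{2q}-1}},
\end{equation}
where the integrand is read as zero at values of $\sigma$ that are not attained.
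\end{Lem}

\begin{proof}
Since $f(r)/r$ is nondecreasing, $r/\delta\le\sigma$. Define $q$ by $w=\sigma^{-q}$. Then $L/f(\delta)=\sigma^{1-q}$, and \eqref{eq:L} gives
\[
 |q-1|\log\sigma\le c(r-\delta)\le cr\log(r/\delta)\le cr\log\sigma .
\]
Finally, $|\dot y|\,|dt|=\dfrac{w}{\sqrt{1-w^2}}\,\dfrac{dr}{f(r)}$ and $\dfrac{dr}{f(r)}=\dfrac{d\sigma}{\sigma f'(r)}$.
\end{proof}

In particular, each fixed $\sigma>1$ is attained once $\delta$ is small, and at that value of $\sigma$ we have $r\to0$ and $q\to1$ as $\delta\to0$.

\begin{proof}[Proof of the limit in Theorem \ref{thm:C}(a)]
Multiply \eqref{eq:length} by $f'(\delta)$. The factor
\[
 \frac{f'(\delta)}{f'(r)}=\frac{F'(\sigma f(\delta))}{F'(f(\delta))}
\]
is at most $1$ and tends to $\frakF(\sigma)$. Since $q\ge a:=1-cR>0$, the integrand is bounded by $\sigma^{-1}(\sigma^{2a}-1)^{-1/2}$, which is integrable on $(1,\infty)$. Dominated convergence and the substitution $\sigma=1/\cos\vartheta$ give
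\begin{equation}\label{eq:half}
 f'(\delta)\,\ell_\pm(\infty)\longrightarrow\int_1^\infty\frac{\frakF(\sigma)\,d\sigma}{\sigma\sqrt{\sigma^2-1}}=\frac{C_f}2 .
\end{equation}
Now add the two halves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(b)]
Fatou's lemma applied to \eqref{eq:length} gives
\begin{equation}\label{eq:fatou}
 \liminf_{\delta\to0}\ell_\pm(S)\ge\frac{\arccos(1/S)}{f'(0)},
\end{equation}
with right side $\infty$ for a cusp. So the endpoints of $\tilde I_\delta$ converge as claimed, by \eqref{eq:fatou} for a cusp and by \eqref{eq:half} with $\frakF=1$ for a cone.

Fix a compact interval $J\subset\tilde I$ containing $0$. By \eqref{eq:fatou} there is a finite $S$ such that $J\subset(-\ell_-(S),\ell_+(S))$ for all small $\delta$. On $J$ we then have $r\le S\delta$, and the total variation of $r$ is at most $2S\delta$. The velocity of $\tilde y_\delta$ is $v$. By \eqref{eq:three}, its acceleration with respect to $h_0$ is
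\[
 \nabla^0_\tau v=\frac{dr}{d\tau}\,(b-2B)v+(\nabla^0-\nabla^r)(v,v).
\]
The metrics $h_r$ are uniformly equivalent by \eqref{eq:c}, and $|v|_{h_r}=1$. So the first term has norm $O(\delta)$ in $L^1(J)$. The second tends to zero uniformly, because the Christoffel symbols of $h_r$ converge to those of $h_0$.

Thus the curves $Z_\delta=(\tilde y_\delta,v)$ stay in a fixed compact subset of $TY$ and solve the geodesic equation of $h_0$ up to an error tending to zero in $L^1(J)$. Put $Z=(\tilde y,d\tilde y/d\tau)$. Then $Z_\delta(0)\to Z(0)$, since $v(0)=f(\delta)\dot y_\delta(0)$. Embed $TY$ in a Euclidean space. The geodesic vector field of $h_0$ is Lipschitz on compact sets, so there is a constant $\Lambda$ with
\[
 |Z_\delta(\tau)-Z(\tau)|\le o(1)+\Lambda\,\Bigl|\int_0^\tau|Z_\delta-Z|\,\Bigr|
\]
uniformly on $J$. By Gronwall's inequality, $Z_\delta\to Z$ uniformly on $J$.
\end{proof}

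Only the assertions about the constant $C_f$ remain.

\begin{Lem}\label{lem:index}
Under \eqref{eq:f} and \eqref{eq:osc}, the limit $\lambda=\lim_{r\to0}\log r/\log f(r)$ exists and lies in $[0,1]$, and $\frakF(\sigma)=\sigma^{\lambda-1}$.
\end{Lem}

\begin{proof}
Fix $\sigma>1$. By l'H\^opital's rule, $F(\sigma\eps)/F(\eps)\to\sigma\frakF(\sigma)$. This limit lies in $[1,\sigma]$, since $F$ increases and $F'$ does not. Write it as $\sigma^\lambda$. The successive differences of the sequence $-\log F(\sigma^{-n})$ tend to $\lambda\log\sigma$. Averaging them gives $\log F(\eps)/\log\eps\to\lambda$ along $\eps=\sigma^{-n}$, and hence as $\eps\to0$ because $F$ is monotone. So $\lambda$ is the stated limit, which does not depend on $\sigma$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:C}(a)]
By Lemma \ref{lem:index},
\[
 C_f=\int_{-\pi/2}^{\pi/2}(\cos\vartheta)^{1-\lambda}\,d\vartheta .
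\]
This increases continuously from $2$ to $\pi$ as $\lambda$ runs from $0$ to $1$. The definition of $\lambda$ shows that $\lambda=1$ for a cone, that $\lambda=1/\alpha$ for $f=r^\alpha$, and that $f=O(\tilde f)$ implies $\lambda\le\tilde\lambda$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We end with a remark that is not needed for the main theorems. Question 1 of \cite{GL} asks whether $\frakF$ exists and equals $1/\sigma$ whenever $f$ vanishes faster than every power of $r$. For such $f$ we have $\lambda=0$. So by Lemma \ref{lem:index}, if $\frakF$ exists, then it equals $1/\sigma$ and $C_f=2$.

Existence can fail, however. For small $\eps$ let
\[
 F(\eps)=\int_0^\eps\frac{2+\sin\log x}{x\log^2x}\,dx,
\]
a variant of the oscillating example in \cite[Section 5.2]{GL}. Then $F'(\eps)\to\infty$ and
\[
 \frac{\eps F''(\eps)}{F'(\eps)}=\frac{\cos\log\eps}{2+\sin\log\eps}-1+\frac2{|\log\eps|}\le\frac1{\sqrt3}-1+o(1),
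\]
so $f=F^{-1}$ satisfies \eqref{eq:f} for small $R$. From $F(\eps)\ge1/|\log\eps|$ we get $f(r)\le e^{-1/r}$. On the other hand,
\[
 \frac{F'(e^\pi\eps)}{F'(\eps)}=(1+o(1))\,\frac{2-\sin\log\eps}{2+\sin\log\eps}
\]
has no limit. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}(b) still apply to this cusp.

\end{document}
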